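# The Eskin–Kontsevich–Möller–Zorich inequality from the inequalities of Riemann and Jensen

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin, Kontsevich, Möller and Zorich proved that the sum of the top $k$ Lyapunov exponents of a flat bundle on a hyperbolic curve is at least the normalized parabolic degree of any holomorphic subbundle of rank $k$. We give a short proof of the full theorem. Riemann's inequality turns the degree into a bounded holomorphic section of a tensor power, and Jensen's inequality applied to this section bounds the exponents. The proof uses no bundle curvature, Chern–Weil formula, Green's formula or harmonic measure.

## 1. Introduction

Let $\overline C$ be a compact connected Riemann surface of genus $g$. Let $\Delta\subset\overline C$ be a finite, possibly empty, set with
$$\kappa:=2g-2+|\Delta|>0 .$$
Give $C=\overline C\setminus\Delta$ its complete metric of curvature $-4$.

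Let $V$ be a flat complex vector bundle of rank $r$ on $C$ with *non-expanding cusp monodromy*: all eigenvalues of the monodromy around each point of $\Delta$ have modulus one. Let $\lambda_1\ge\dots\ge\lambda_r$ be the Lyapunov exponents of parallel transport in $V$ over the geodesic flow. Let $\mathcal V$ be the Deligne extension of $V$. The definitions are recalled in §2.

**Theorem** ([EKMZ, Theorem 4.1]). *For every holomorphic parabolic subbundle $\mathcal E\subset\mathcal V$ of rank $k$,*
$$\lambda_1+\dots+\lambda_k\ \ge\ \frac{2\deg_{\rm par}\mathcal E}{2g-2+|\Delta|}.$$

### Known proofs

The inequality was conjectured for Teichmüller curves by Yu [Yu]. A related result in rank two is due to Deroin and Dujardin [DDu]. The proofs I know follow one of two routes.

1. **Curvature and Green's formula.** The original proof [EKMZ] extends the method of Kontsevich [Ko] and Forni [Fo]. It uses Simpson's theory of acceptable metrics [Si] and expresses the parabolic degree as a curvature integral. It passes to the dual bundle by symmetry of the spectrum and introduces a seminorm that vanishes on a "bad locus". It then applies Green's formula and interchanges a limit with a curvature integral over the noncompact curve. Costantini [Co] refines this computation by keeping the contribution of the bad locus.

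2. **Brownian motion and harmonic measures.** Daniel and Deroin [DD] treat compact Kähler bases using harmonic currents on the projectivized bundle. Recently Yu and Zhang [YZ] reproved the inequality for semisimple local systems on punctured curves in this way. They use tame harmonic metrics, a comparison of Brownian and geodesic exponents, and a regularized Poincaré–Lelong formula.

The papers [Co, DD, YZ] also describe the gap between the two sides, which we do not study.

### What is new

The new contribution is the proof. Both routes above interpret the degree as an integral of curvature. We use the degree only to produce a section. Put $W=\bigwedge^kV$, and let $T_C$ be the holomorphic tangent bundle. For integers $n\ge1$ and $m$ we prove the two implications
$$
m\kappa\le n\deg_{\rm par}\mathcal E-g-|\Delta|
\ \Longrightarrow\
\begin{array}{c}W^{\otimes n}\otimes T_C^{\otimes m}\text{ has a nonzero}\\ \text{bounded holomorphic section}\end{array}
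\ \Longrightarrow\
2m\le n(\lambda_1+\dots+\lambda_k).
$$
The theorem follows on letting $n\to\infty$.

This also removes the delicate analysis at the cusps. Making the section decay exponentially at a cusp costs at most one unit of degree, and that cost disappears after division by $n$.

The complete proof consists of the three short lemmas of §3. It needs no semisimplicity, no rationality of the weights and no passage to a finite cover. It uses no result of [EKMZ].

### Sources of the ideas

The second implication is modelled on the classical fact that there are no holomorphic modular forms of negative weight, and on its vector-valued version for sufficiently negative weights [KM]. Exterior powers and averages over hyperbolic circles are used in [Ko, Fo, EKMZ]. Bounding exponents below by subharmonicity goes back to Herman [He]. Taking high tensor powers to absorb a bounded error is a standard device in algebraic geometry. The metric in Lemma 1 is a simplified form of the model metrics of Schmid [Sch] and Simpson [Si]. Its property (a) corresponds to a standing assumption in [DD].

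## 2. Definitions and standard facts

**Cusps.** A punctured neighbourhood of $c\in\Delta$ has the form $\{z:\ y=\operatorname{Im}z>y_0\}/(z\sim z+1)$, where we take $y_0\geq 1$. The length element is $ds=|dz|/(2y)$, and $q=e^{2\pi iz}$ is a coordinate on $\overline C$ centred at $c$.

In a flat trivialization over this half-plane, sections of $V$ are $\mathbb C^r$-valued functions with $f(z+1)=Mf(z)$, where $M$ is the monodromy. By the hypothesis on $M$ and the Jordan normal form, $M=e^{2\pi iA+N}$ with $AN=NA$, and there is a basis $v_1,\dots,v_r$ such that
$$Av_j=\alpha_jv_j,\qquad \alpha_j\in[0,1),\qquad Nv_j\in\{0,v_{j-1}\}\qquad(v_0:=0).$$

The *Deligne extension* $\mathcal V$ is the holomorphic bundle on $\overline C$ that extends $V$ and has near $c$ the frame
$$\tilde v_j(z)=e^{2\pi i\alpha_jz}e^{zN}v_j,\qquad j=1,\dots,r.$$
Its fibre at $c$ is filtered by the subspaces $\mathcal V_c^{\ge\beta}=\operatorname{span}\{\tilde v_j(c):\alpha_j\ge\beta\}$.

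**Parabolic subbundles.** A parabolic subbundle $\mathcal E\subset\mathcal V$ has a filtration of each fibre $\mathcal E_c$, $c\in\Delta$, with weights in $[0,1)$, and the inclusion respects the filtrations. Choose a basis of $\mathcal E_c$ adapted to its filtration and extend it to a local holomorphic frame $e_1,\dots,e_k$. If $\beta_1,\dots,\beta_k\in[0,1)$ are the corresponding weights, then
$$e_i(c)\in\mathcal V_c^{\ge\beta_i}.\tag{1}$$
Put $w_c=\beta_1+\dots+\beta_k$. The *parabolic degree* is
$$d:=\deg_{\rm par}\mathcal E=\deg\mathcal E+\sum_{c\in\Delta}w_c .$$
We use only (1) and the injectivity of $\mathcal E\to\mathcal V$ as a map of sheaves.

**Lyapunov exponents.** Let $\varphi_t$ be the geodesic flow on the unit tangent bundle $T^1C$. It preserves the probability measure $\mu$ given by normalized area times normalized angle, and it is ergodic [Ho]. For $\xi\in T^1C$, let $G_t(\xi)$ be parallel transport in $V$ along the geodesic of length $t$ with initial velocity $\xi$.

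Suppose that $V$ has a measurable Hermitian metric for which the cocycle is *integrable*, meaning that $\sup_{|t|\le1}\log^+\|G_t\|\in L^1(\mu)$. By the Furstenberg–Kesten theorem [FK], the limit
$$\Lambda_k=\lim_{t\to\infty}\frac1t\log\bigl\|{\textstyle\bigwedge^k}G_t(\xi)\bigr\|\tag{2}$$
exists and is constant almost everywhere. The exponents are determined by $\lambda_1+\dots+\lambda_k=\Lambda_k$. They are the exponents of Oseledets' theorem [Os].

We work with the metric of Lemma 1, for which integrability is immediate. In §4 we check that the choice of metric does not matter.

**Two classical inequalities.** Apart from the existence of the limit (2), we need the following facts.

* *Riemann's inequality.* Every holomorphic line bundle $L$ on $\overline C$ satisfies $\dim H^0(\overline C,L)\ge\deg L+1-g$.
* *Jensen's inequality.* If $f$ is a holomorphic map from the unit disc $\mathbb D$ to a finite-dimensional Hermitian space, and $0<R<1$, then
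$$\log\|f(0)\|\le\frac1{2\pi}\int_0^{2\pi}\log\|f(Re^{i\theta})\|\,d\theta .$$
To deduce this from the scalar case, compose $f$ with a linear form of norm one that sends $f(0)$ to $\|f(0)\|$.

## 3. The proof

**Lemma 1.** *There are a smooth Hermitian metric on $V$ and a constant $a$ such that:*

* *(a) parallel transport along any path of length $t$ has operator norm at most $e^{at}$;*
* *(b) near each cusp the $\tilde v_j$ are orthogonal and $\|\tilde v_j\|=y^j|q|^{\alpha_j}$.*

*Proof.* At a cusp, let $|\cdot|$ be the Hermitian norm on $\mathbb C^r$ for which $v_1,\dots,v_r$ is orthonormal. In this basis put $Y=\operatorname{diag}(y,y^2,\dots,y^r)$, and define
$$\|v\|_z=|Ye^{-zN}v| .$$
The matrix $e^{2\pi iA}$ is unitary and commutes with $Y$ and $N$, so $\|Mv\|_{z+1}=\|v\|_z$. The formula therefore defines a metric on $V$ near the cusp. It satisfies (b), because $Ye^{-zN}\tilde v_j=y^je^{2\pi i\alpha_jz}v_j$.

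Flat sections are constant vectors $v$. Put $u=Ye^{-zN}v$ and $J=\operatorname{diag}(1,\dots,r)$. Since $YN=y^{-1}NY$,
$$du=\frac{J\,dy-N\,dz}{y}\,u,\qquad\text{hence}\qquad |du|\le2(r+1)\,|u|\,ds .$$
So $\log\|v\|_z$ has uniformly bounded gradient near the cusp, for all flat $v\ne0$.

After shrinking the cusp neighbourhoods, extend these metrics smoothly to $C$ by a partition of unity. The rest of $C$ is compact, so a uniform gradient bound holds there too. Integrating along the path gives (a). ∎

Give $W=\bigwedge^kV$ and its tensor powers the induced Hermitian metrics. Give $T_C$ the hyperbolic norm, so that $\|\partial_z\|=1/(2y)$ in a cusp. Negative powers of a line bundle mean powers of its dual.

**Lemma 2.** *Let $n\ge1$ and $m$ be integers with $m\kappa\le nd-g-|\Delta|$. Then $W^{\otimes n}\otimes T_C^{\otimes m}$ has a nonzero bounded holomorphic section on $C$.*

*Proof.* For $c\in\Delta$, let $b_c$ be the integer with $nw_c-1\le b_c<nw_c$. The line bundle $\Theta=T_{\overline C}(-\Delta)$ has degree $-\kappa$, and near a cusp it is generated by $\partial_z=2\pi i\,q\,\partial_q$. Put
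$$L=(\det\mathcal E)^{\otimes n}\otimes\Theta^{\otimes m}\otimes\mathcal O_{\overline C}\Bigl(\sum_{c\in\Delta}b_c\,c\Bigr).$$
Then
$$\deg L=n\deg\mathcal E-m\kappa+\sum_c b_c\ \ge\ nd-m\kappa-|\Delta|\ \ge\ g .$$
By Riemann's inequality, $L$ has a nonzero holomorphic section. Over $C$, the inclusion $\det\mathcal E\to W$ turns it into a nonzero holomorphic section $\sigma$ of $W^{\otimes n}\otimes T_C^{\otimes m}$. Near a cusp $c$,
$$\sigma=\phi(q)\,q^{-b_c}\,(e_1\wedge\dots\wedge e_k)^{\otimes n}\otimes\partial_z^{\otimes m}$$
with $\phi$ holomorphic at $q=0$.

Write $e_i=\sum_j\phi_{ij}(q)\tilde v_j$ with $\phi_{ij}$ holomorphic at $0$. By (1), $\phi_{ij}(0)=0$ whenever $\alpha_j<\beta_i$. Since $\beta_i<1$, Lemma 1(b) gives $\|e_i\|=O(y^r|q|^{\beta_i})$. Therefore
$$\|\sigma\|=O\bigl(y^{nkr-m}\,|q|^{\,nw_c-b_c}\bigr).$$
This tends to $0$ as $y\to\infty$, because $|q|=e^{-2\pi y}$ and $nw_c-b_c>0$. So $\sigma$ is bounded. ∎

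**Lemma 3.** *Let $n\ge1$ and $m$ be integers. If $W^{\otimes n}\otimes T_C^{\otimes m}$ has a nonzero bounded holomorphic section $\sigma$, then $2m\le n\Lambda_k$.*

*Proof.* Scale $\sigma$ so that $\|\sigma\|\le1$. Put
$$\ell_t(\xi)=\log\bigl\|{\textstyle\bigwedge^k}G_t(\varphi_{-t}\xi)\bigr\| .$$
This is the logarithm of the norm of transport in $W$ along the geodesic of length $t$ that *ends* with velocity $\xi$. By Lemma 1(a), applied to a path and to its reverse, the functions in (2) are bounded by $ka$ in absolute value. So (2) also holds in $L^1(\mu)$. Since $\varphi_{-t}$ preserves $\mu$,
$$\ell_t/t\longrightarrow\Lambda_k\quad\text{in }L^1(\mu).\tag{3}$$

Fix $x\in C$ and a universal covering $\psi:(\mathbb D,0)\to(C,x)$. The pulled-back length element is $|d\zeta|/(1-|\zeta|^2)$. Trivialize $\psi^*W$ by parallel transport to $0$. Then
$$\psi^*\sigma=f(\zeta)\otimes\partial_\zeta^{\otimes m},$$
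where $f:\mathbb D\to W_x^{\otimes n}$ is holomorphic and $\|f(0)\|_x=\|\sigma(x)\|$. Here $\|\cdot\|_x$ is the norm of the fixed fibre $W_x^{\otimes n}$.

The point $\zeta=e^{i\theta}\tanh t$ is at distance $t$ from $0$, and there $\|\partial_\zeta\|=\cosh^2t$. Since $\|\sigma\|\le 1$, the vector $f(\zeta)$ has norm at most $(\cosh t)^{-2m}$ when measured in the fibre over $\zeta$. Transport it along the radius to $0$, and let $\xi_\theta\in T^1_xC$ be the final velocity. We get
$$\log\|f(e^{i\theta}\tanh t)\|_x\ \le\ n\,\ell_t(\xi_\theta)-2m\log\cosh t .$$
Jensen's inequality now gives
$$\log\|\sigma(x)\|+2m\log\cosh t\ \le\ \frac n{2\pi}\int_0^{2\pi}\ell_t(\xi_\theta)\,d\theta .\tag{4}$$
As $\theta$ varies, $\xi_\theta$ runs uniformly over the circle $T^1_xC$.

Choose a small disc $B\subset C$ and $\delta>0$ with $\|\sigma\|\ge\delta$ on $B$. Average (4) over $x\in B$ and divide by $t$:
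$$\frac{\log\delta}{t}+2m\,\frac{\log\cosh t}{t}\ \le\ \frac{n}{\mu(T^1B)}\int_{T^1B}\frac{\ell_t}{t}\,d\mu .$$
As $t\to\infty$, the left side tends to $2m$. By (3), the right side tends to $n\Lambda_k$. ∎

**Proof of the Theorem.** For $n\ge1$ put $m_n=\lfloor(nd-g-|\Delta|)/\kappa\rfloor$. Lemmas 2 and 3 give $\Lambda_k\ge2m_n/n$. Letting $n\to\infty$ gives $\Lambda_k\ge2d/\kappa$. ∎

## 4. The choice of metric

The exponents in [EKMZ] are defined using "admissible" metrics or "constant" norms. For completeness we check directly that they agree with ours. The independence of the metric is well known; compare [KaM, Lemma 2.6].

**All integrable metrics give the same exponents.** Let $\|\cdot\|'$ be another measurable Hermitian metric on $V$. Put
$$D(x)=\max_{0\ne v\in V_x}\Bigl|\log\frac{\|v\|'}{\|v\|}\Bigr|,$$
and regard $D$ as a finite measurable function on $T^1C$. Changing the metric changes $\log\|\bigwedge^kG_t\|$ by at most $k(D+D\circ\varphi_t)$. For every $\varepsilon>0$,
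$$\mu\{D\circ\varphi_t>\varepsilon t\}=\mu\{D>\varepsilon t\}\longrightarrow0 .$$
So for $\|\cdot\|'$ the expression in (2) converges in measure to the same number $\Lambda_k$. Its almost-everywhere limit, whenever it exists, is therefore $\Lambda_k$.

**The metrics of [EKMZ] are integrable.** For both kinds of metric, $D$ is bounded on compact sets. We claim that $D=O(\log y)$ as $y\to\infty$ in each cusp.

* A *constant norm* is a fixed norm in a flat trivialization over a Dirichlet domain. Up to a bounded factor we may take it Hermitian. Near a cusp the domain consists of finitely many vertical strips. On each strip, $Ye^{-zN}$ and its inverse grow at most polynomially in $y$. This proves the claim.

* An *admissible metric* satisfies by definition, among other conditions,
$$\|\tilde v_j\|'\le y^{b}|q|^{\alpha_j},\qquad\|\tilde v_1\wedge\dots\wedge\tilde v_r\|'\ge y^{-b}|q|^{\alpha_1+\dots+\alpha_r}$$
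for some $b$ and all large $y$. Consider its Gram matrix in the frame $\tilde v_j/(y^j|q|^{\alpha_j})$, which is orthonormal for our metric. The entries and the reciprocal of the determinant grow at most polynomially in $y$. Hence so do the eigenvalues and their reciprocals. This proves the claim.

In unit time, $\log y$ changes by at most $2$. By Lemma 1(a),
$$\sup_{|t|\le1}\log^+\|G_t\|'\ \le\ a+2\sup_{|t|\le1}D\circ\varphi_t .$$
The right side is bounded on compact sets and is $O(\log y)$ in the cusps. It is integrable because $\int_1^\infty y^{-2}\log y\,dy<\infty$. So the exponents in [EKMZ] exist and equal those used in §3.

## References

[Co] M. Costantini, *Lyapunov exponents, holomorphic flat bundles and de Rham moduli space*, Israel J. Math. 240 (2020); arXiv:1810.12623.

[DD] J. Daniel, B. Deroin, *Lyapunov exponents of the Brownian motion on a Kähler manifold*, Math. Res. Lett. 26 (2019); arXiv:1702.02551.

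[DDu] B. Deroin, R. Dujardin, *Complex projective structures: Lyapunov exponent, degree, and harmonic dimension*, Duke Math. J. 166 (2017).

[EKMZ] A. Eskin, M. Kontsevich, M. Möller, A. Zorich, *Lower bounds for Lyapunov exponents of flat bundles on curves*, Geom. Topol. 22 (2018), 2299–2338; arXiv:1609.01170.

[FK] H. Furstenberg, H. Kesten, *Products of random matrices*, Ann. Math. Statist. 31 (1960).

[Fo] G. Forni, *Deviation of ergodic averages for area-preserving flows on surfaces of higher genus*, Ann. of Math. 155 (2002).

[He] M. Herman, *Une méthode pour minorer les exposants de Lyapounov et quelques exemples montrant le caractère local d'un théorème d'Arnold et de Moser sur le tore de dimension 2*, Comment. Math. Helv. 58 (1983).

[Ho] E. Hopf, *Fuchsian groups and ergodic theory*, Trans. Amer. Math. Soc. 39 (1936).

[KaM] A. Kappes, M. Möller, *Lyapunov spectrum of ball quotients with applications to commensurability questions*, Duke Math. J. 165 (2016); arXiv:1207.5433.

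[KM] M. Knopp, G. Mason, *On vector-valued modular forms and their Fourier coefficients*, Acta Arith. 110 (2003).

[Ko] M. Kontsevich, *Lyapunov exponents and Hodge theory*, in: The Mathematical Beauty of Physics, World Scientific, 1997.

[Os] V. I. Oseledets, *A multiplicative ergodic theorem*, Trans. Moscow Math. Soc. 19 (1968).

[Sch] W. Schmid, *Variation of Hodge structure: the singularities of the period mapping*, Invent. Math. 22 (1973).

[Si] C. Simpson, *Harmonic bundles on noncompact curves*, J. Amer. Math. Soc. 3 (1990).

[Yu] F. Yu, *Eigenvalues of curvature, Lyapunov exponents and Harder–Narasimhan filtrations*, Geom. Topol. 22 (2018).

[YZ] F. Yu, J. Zhang, *Lyapunov spectrum, Harder–Narasimhan filtration and thin monodromy*, arXiv:2611.06388 (2026).
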